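\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\oM}{\overline{\mathcal M}}
\def\d{{\partial}}
\newcommand{\Coef}{\mathrm{Coef}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\ts}{\widetilde{s}}
\newcommand{\tz}{\widetilde{\zeta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Extended FJRW theory and miniversal deformations]{Extended FJRW theory and the miniversal deformations of invertible singularities}
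\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Moduli space of curves, primitive form, singularity, mirror symmetry}
\subjclass[2020]{14H10, 53D45}

\begin{abstract}
A.~Buryak proved that the miniversal deformation of $x^r$, written in flat coordinates, is a generating series of closed extended $r$-spin intersection numbers, and he conjectured an analogous formula for the singularities $E_6$ and $E_8$. We show that the conjecture is false in both cases, and that for $x_1^6+x_2^6$ no choice of extended classes gives such a formula. Up to a change of the variables $x_j$, however, the formula holds for every Fermat polynomial, and a second generating series gives the primitive form. We then construct an extended theory for sums of chain polynomials, which yields the deformation parameters of all simple singularities. Finally, for every invertible polynomial we express a miniversal deformation and its primitive form through intersection numbers on the moduli spaces of closed curves.
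\end{abstract}

\maketitle

\section{Introduction}

Let $W(x_1,\ldots,x_N)$ be a quasihomogeneous polynomial with an isolated critical point and without monomials $x_ix_j$, $i\ne j$. It is called invertible if it has exactly $N$ monomials. Transposing the matrix of exponents gives another invertible polynomial $W^T$. Landau--Ginzburg mirror symmetry compares two Frobenius manifolds attached to this pair. The A-model is the Fan--Jarvis--Ruan--Witten (FJRW) theory of $W^T$ with its maximal group of diagonal symmetries~\cite{FJR13,PV16}. The B-model is the base of the miniversal deformation
$$
W_s=W+\sum_\alpha s_\alpha x^\alpha,
$$
equipped with a primitive form of K.~Saito. The two are isomorphic by the theorems of He--Li--Shen--Webb~\cite{HLSW15} and He--Polishchuk--Shen--Vaintrob~\cite{HPSV20}.

\bigskip

The isomorphism is written in flat coordinates $t_\alpha$, and neither the deformation nor the primitive form appears on its A-side. This led A.~Buryak to the following problem.

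\begin{question}[\cite{Bur18}]\label{question}
Which quantities in the A-model give the functions $s_\alpha(t)$ and the primitive form?
\end{question}

The main theorem of~\cite{Bur18} solves it for $W=x^r$. Let $\mcF^\ext(t_0,\ldots,t_{r-1})$ be the generating series of the genus $0$ $r$-spin numbers with one point of twist $-1$~\cite{JKV01,BCT17}. Then $W_{s(t)}(x)$ equals $\d\mcF^\ext/\d t_{r-1}$, with $t_{r-1}$ replaced by a multiple of $x$. Using products of two extended classes, Buryak proved the same formula for $x_1^3+x_2^3$ and conjectured that it gives the functions $s_\alpha(t)$ for $E_6$ and~$E_8$.

\bigskip

Subsequent work has concentrated on open theories. Basalaev and Buryak~\cite{BB19} obtained solutions of the open WDVV equations from the deformations of types $A$ and $D$. Gross, Kelly and Tessler~\cite{GKT22a,GKT22b} constructed versal deformations of $x^r$ and $x_1^{r_1}+x_2^{r_2}$ in flat coordinates from invariants of disks; see also the survey~\cite{GKT26}. In two variables these invariants depend on boundary conditions. We stay in the setting of~\cite{Bur18}, so all our numbers are integrals over $\oM_{0,n}$. Our results are the following.

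\bigskip

For a Fermat polynomial $x_1^{r_1}+\ldots+x_N^{r_N}$, with arbitrary $N$ and $r_j$, Buryak's generating series equals $W_{s(t)}$ after a change of the variables $x_j$. The primitive form, which is in general non-trivial, is another generating series of extended numbers (Theorem~\ref{theorem:Fermat}).

\bigskip

The change of variables cannot be omitted. The conjecture of~\cite{Bur18} fails for both $E_6$ and $E_8$, and two Tschirnhaus substitutions correct it (Theorem~\ref{theorem:conjecture}). For $x_1^6+x_2^6$ the uncorrected formula fails for any choice of classes of the required degree (Theorem~\ref{theorem:obstruction}).

\bigskip

For sums of chain polynomials, where the virtual class need not be an Euler class, we define an extended theory as a limit of FJRW theories of longer chains. A composition of $N$ of the resulting generating series is a miniversal deformation in flat coordinates whose primitive form is exactly $dx_1\wedge\ldots\wedge dx_N$ (Theorem~\ref{theorem:chain}). This gives the deformation parameters of all simple singularities (Corollary~\ref{corollary:ADE}).

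\bigskip

For an arbitrary invertible polynomial, including loops, we write down a series $\Psi$ of ancestor FJRW numbers and prove that $\Psi=Ze^{(P-W)/z}$, where $P$ is a miniversal deformation in flat coordinates and $Z\,dx_1\wedge\ldots\wedge dx_N$ is its primitive form (Theorem~\ref{theorem:general}). In this generality $P$ is obtained from the logarithm of a generating series; we do not construct an extended theory for loops. All statements concern Taylor expansions at $t=0$.

\begin{remark}
We use throughout the perturbative description of primitive forms by Li, Li and Saito~\cite{LLS13}. The limit in Section~\ref{section:chain} is analogous to the passage from root stacks to relative Gromov--Witten theory~\cite{ACW17}. Section~\ref{section:general} draws on three known ideas: the reconstruction of a singularity from its F-manifold~\cite{Her02}, the reconstruction of a big $J$-function by differential operators~\cite{Giv16}, and the description of toric mirrors by a Fourier transform of a $J$-function~\cite{Iri25}.
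\end{remark}

\subsection*{Plan of the paper}

Section~\ref{section:LG} recalls the two models and gives a criterion for recognizing a deformation in flat coordinates. Fermat polynomials, sums of chains and general invertible polynomials are treated in Sections~\ref{section:Fermat}, \ref{section:chain} and~\ref{section:general}. Section~\ref{section:simple} deals with the conjecture and with the simple singularities.

\section{Landau--Ginzburg mirror symmetry for invertible polynomials}\label{section:LG}

By~\cite{KS92}, an invertible polynomial is a sum, in disjoint sets of variables, of chains and loops:
$$
x_1^{a_1}+x_1x_2^{a_2}+\ldots+x_{n-1}x_n^{a_n}\quad(n\ge1),\qquad x_nx_1^{a_1}+x_1x_2^{a_2}+\ldots+x_{n-1}x_n^{a_n}\quad(n\ge2),
$$
where all $a_i\ge2$. A Fermat monomial is a chain of length one.

\subsection{A-model}

Let $V$ be a vector space with a finite basis $e_a$ and a distinguished vector~$1$. Label the marked points on $\oM_{0,n+1}$ by $0,\ldots,n$. A genus $0$ F-cohomological field theory (F-CohFT, see~\cite{BR18}) is a family of $S_n$-equivariant linear maps
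$$
\Lambda\colon V^{\otimes n}\to H^*(\oM_{0,n+1},\mbC)\otimes V,\quad n\ge2,
$$
with two properties. First, $\Lambda(v,1)=v$, and $\Lambda(v_1,\ldots,v_n,1)$ is the pull-back of $\Lambda(v_1,\ldots,v_n)$ under the forgetful map. Second, on the divisor that separates $\{0\}\cup I$ from $I^c$, the class $\Lambda(v_1,\ldots,v_n)$ restricts to $\Lambda(v_I,\Lambda(v_{I^c}))$.

For $t=\sum t_ae_a$ put $\d_a=\d/\d t_a$ and
$$
\mcF(t):=\sum_{n\ge2}\frac1{n!}\int_{\oM_{0,n+1}}\Lambda(t^{\otimes n}),\qquad C_ae_b:=\d_a\d_b\mcF,\qquad\nabla_a:=z\d_a+C_a.
$$
The series $\mcF$ is the vector potential. We recall the standard consequences of the WDVV, topological recursion and string equations. The operators $\nabla_a$ commute. There is a unique $S\in\mathrm{End}(V)[z^{\pm1}][[t]]$ with
\begin{gather}\label{eq:S}
z\d_a\circ S=S\circ\nabla_a,\qquad S|_{t=0}=\mathrm{Id},
\end{gather}
and the $J$-function $J:=S(1)$ is
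\begin{gather}\label{eq:JA}
J(t)=1+\frac tz+\sum_{n\ge2}\frac1{n!}\int_{\oM_{0,n+1}}\frac{\Lambda(t^{\otimes n})}{z(z-\psi_0)}=1+\frac tz+\frac{\mcF(t)}{z^2}+\ldots.
\end{gather}

For a formal vector $\tau$, the shifted classes $\Lambda_\tau(v_1,\ldots,v_n):=\sum_k\frac1{k!}\pi_*\Lambda(v_1,\ldots,v_n,\tau^{\otimes k})$, where $\pi$ forgets the last $k$ points, again form an F-CohFT. Its multiplication operators are $C_a(\tau+t)$. By the uniqueness in~\eqref{eq:S}, its $J$-function $J_\tau$ satisfies
\begin{gather}\label{eq:shift}
J(\tau+t)=S(\tau)J_\tau(t).
\end{gather}
Differentiating at $t=0$, we get
\begin{gather}\label{eq:iterated}
(\nabla_{a_1}\cdots\nabla_{a_n}1)(\tau)=\int_{\oM_{0,n+1}}\frac{z^{n-1}}{z-\psi_0}\Lambda_\tau(e_{a_1},\ldots,e_{a_n}),\quad n\ge2.
\end{gather}

By the FJRW theory of $W^T$ we mean the algebraic theory of~\cite{PV16} for the maximal group, with the signs of~\cite{HPSV20}. Raising one index with the metric makes it an F-CohFT. We denote its vector potential by $\mcF_W$.

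\subsection{B-model}

Give $x_j$ the weight $q_j$ for which $W$ has weight $1$, and give $z$ weight $1$. Let $U_n$ be the set of monomials $x^\alpha$ in $x_1,\ldots,x_n$ with $\alpha_i\le a_i-1$ for all $i$. The standard basis of the local algebra of a loop is $U_n$. For a chain it is the set $B_n$ defined by
\begin{gather}\label{eq:basis}
B_{-1}=\emptyset,\qquad B_0=\{1\},\qquad B_n=\{x^\alpha\in U_n\mid\alpha_n\le a_n-2\}\sqcup x_n^{a_n-1}B_{n-2}.
\end{gather}
For a sum one takes products. Let $H\subset\mbC[x]$ be the span of the standard basis of $W$. We write $s=\sum s_\alpha x^\alpha$ and $t=\sum t_\alpha x^\alpha$ for general elements of $H$, so that $W_s=W+s$. The variables $s_\alpha$, $t_\alpha$ are weighted so that $s$ and $t$ have weight $1$.

Write $\d_j=\d/\d x_j$ and $D_j:=z\d_j+\d_jW$. The Brieskorn lattice $\mbC[x,z]/\sum_jD_j\mbC[x,z]$ is a free $\mbC[z]$-module on the standard basis. We denote the class of $f$ by $[f]\in H[z]$, and extend this map linearly over $z^{-1}$ and over formal parameters. The symbol $O(z^{-k})$ stands for a series containing only the powers $z^{-i}$ with $i\ge k$.

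We use two known results.

\smallskip

\noindent\emph{The primitive form} (\cite{LLS13}, \cite[Section~2.2]{HLSW15}). There is a unique $\zeta\in H[z][[s]]$ such that $[\zeta e^{s/z}]=1+O(z^{-1})$. The form $\zeta\,dx$, where $dx=dx_1\wedge\ldots\wedge dx_N$, is the expansion of the primitive form associated with the standard basis. The flat coordinates are defined by
\begin{gather}\label{eq:JB}
[\zeta e^{s/z}]=1+\frac{t(s)}z+O(z^{-2}).
\end{gather}
We write $s(t)$ for the inverse of $t(s)$, and $J(t)$ for the series~\eqref{eq:JB} expressed in $t$.

\smallskip

\noindent\emph{The mirror theorem} (\cite[Theorem~1.3]{HPSV20}, extending~\cite{HLSW15}). The explicit mirror map of~\cite{HPSV20} identifies $H$ with the FJRW state space of $W^T$, and identifies the two Frobenius manifolds. Hence the series~\eqref{eq:JA} and~\eqref{eq:JB} coincide. We write $e_\alpha$ for the state corresponding to $x^\alpha$.

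\smallskip

Let $v$ be a finite set of formal variables, let $P\in\mbC[x][[v]]$ satisfy $P|_{v=0}=W$, and let $Z\in\mbC[x,z][[v]]$. We call $Z$ \emph{exact} if it lies in $\sum_j(z\d_j+\d_jP)\mbC[x,z][[v]]$, that is, if $Z\,dx$ vanishes in the Brieskorn lattice of $P$.

\begin{lemma}\label{lemma:criterion}
{\rm(a)} If $Z$ is exact, then $[Ze^{(P-W)/z}]=0$. Conversely, if $[Ze^{(P-W)/z}]=O(z^{-1})$, then $Z$ is exact.

{\rm(b)} If $[Ze^{(P-W)/z}]=1+\tau/z+O(z^{-2})$, then this class equals $J(\tau)$. Moreover, a change of variables $x\mapsto x+O(v)$ transforms $P$ into $W_{s(\tau)}$, and $Z\,dx$ into $\zeta\,dx$ modulo exact terms. If $P-W\in H[[v]]$, then $P=W_{s(\tau)}$.
\end{lemma}
\begin{proof}
(a) The first claim follows from $(z\d_jf+f\d_jP)e^{(P-W)/z}=D_j(fe^{(P-W)/z})$. Working order by order in $v$, any $Z$ can be written as an exact term plus some $Z_0\in H[z][[v]]$. If $Z_0\ne0$, its lowest order term in $v$ is also the lowest order term of the class, which is therefore not $O(z^{-1})$.

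(b) We have $\mbC[x]=H\oplus(\d_1W,\ldots,\d_NW)$. So, order by order in $v$, flows of vector fields vanishing at $v=0$ transform $P$ into $W+h$ with $h\in H[[v]]$. No flow is needed if $P$ already has this form. The form $Ze^{P/z}dx$ becomes $Z'e^{(W+h)/z}dx$. By Cartan's formula it changes by a total differential, so $[Z'e^{h/z}]=[Ze^{(P-W)/z}]$. By (a), $Z'-\zeta|_{s=h}$ is exact. The coefficient of $z^{-1}$ now gives $t(h)=\tau$.
\end{proof}

We call a pair $P\in\mbC[x][[t]]$, $Z\in\mbC[x,z][[t]]$ a \emph{flat model} of $W$ if
$$
P|_{t=0}=W,\qquad Z|_{t=0}=1,\qquad[Ze^{(P-W)/z}]=1+\frac tz+O(z^{-2}).
$$
By Lemma~\ref{lemma:criterion}, $P$ is then the miniversal deformation $W_{s(t)}$ in other coordinates $x$, the form $Z\,dx$ represents its primitive form, and the $t_\alpha$ are the flat coordinates.

The lemma also gives a recursion for $s(t)$. Let $(\cdot)_+$ denote the part with non-negative powers of $z$, and let $\sigma\in H[z][[t]]$ be the unique solution, vanishing at $t=0$, of
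\begin{gather}\label{eq:recursion}
\sigma=t-\sum_{n\ge2}\frac1{n!}\left(z^{1-n}[\sigma^n]\right)_+.
\end{gather}
Then $[e^{\sigma/z}]=1+t/z+O(z^{-2})$, and hence $s(t)=\sigma|_{z=0}$.

\smallskip

In Sections~\ref{section:chain} and~\ref{section:general} we assume that $W$ has no monomial $x_j^2$. This is no loss of generality. A summand $x_1^2$ can be dropped. If a longer chain starts with $x_1^2$, the substitution $x_1\mapsto x_1-x_2^{a_2}/2$ splits off the square and leaves, after a rescaling, a chain starting with $x_2^{2a_2}$. By~\eqref{eq:basis}, the resulting isomorphism of Brieskorn lattices matches the standard bases up to scalars. So the $J$-functions agree, and a flat model of $W$ is obtained by adding the square back.

Under this assumption every $x_j$ lies in $H$ and $q_j<1/2$. The class of a monomial of degree $k\ge2$ then has degree less than $k/2$ in $z$, hence at most $k-2$. Therefore
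\begin{gather}\label{eq:linear}
[e^{\ell/z}]=1+\frac\ell z+O(z^{-2})\quad\text{for}\quad\ell=\xi_0+\sum\xi_jx_j.
\end{gather}

\section{Extended $r$-spin theory and Fermat polynomials}\label{section:Fermat}

Let $r\ge2$ and $0\le\alpha_1,\ldots,\alpha_n,\beta\le r-1$. Consider the moduli space of genus $0$ $r$-spin curves with twists $r-2-\beta,\alpha_1,\ldots,\alpha_n$. Let $\pi$ be its universal curve, $\mcL$ the universal spin bundle and $\st$ the map to $\oM_{0,n+1}$. Put
$$
c_r^\beta(\alpha_1,\ldots,\alpha_n):=r\cdot\st_*e(R^1\pi_*\mcL)\in H^{2d}(\oM_{0,n+1}),\qquad d=\frac{\sum\alpha_i-\beta}r.
$$
The class is zero if $d$ is not an integer. The value $\beta=r-1$ gives the extended classes of~\cite{JKV01,BCT17}. Our classes differ from those of~\cite{BCT17,Bur18} by the sign $(-1)^d$, which removes all roots of unity from the formulas. We need three facts.
\begin{itemize}
\item[(E1)] The classes $c^\beta_r$ form an F-CohFT whose unit is the twist $0$ (\cite[Section~3.2]{BCT17}, \cite[Section~3.3]{BR18}).
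\item[(E2)] If $\beta\le r-2$ and some $\alpha_i=r-1$, then $c_r^\beta(\alpha_1,\ldots,\alpha_n)=0$ (Ramond vanishing, \cite[Section~2]{BCT17}).
\item[(E3)] For $0\le\gamma\le r-1$ we have $\int c_r^{r-1}(\gamma,r-1,\ldots,r-1)=\gamma!/r^\gamma$, where $\gamma$ is followed by $\gamma+1$ entries (\cite[proof of Theorem~4.6]{BCT17}).
\end{itemize}

Let $W=x_1^{r_1}+\ldots+x_N^{r_N}$, $r_j\ge2$. Let $V$ have the basis $e_\alpha$, $0\le\alpha_j\le r_j-1$. The vectors with all $\alpha_j\le r_j-2$ span $H$. The products
$$
\Lambda^\ext(e_{\alpha^1},\ldots,e_{\alpha^n}):=\sum_\beta\prod_{j=1}^Nc_{r_j}^{\beta_j}(\alpha^1_j,\ldots,\alpha^n_j)\,e_\beta
$$
form an F-CohFT on $V$. Put $\rho=(r_1-1,\ldots,r_N-1)$, and let $\rho_j$ have $r_j-1$ in position $j$ and zeros elsewhere. Let $\mcF^\ext$ be the coefficient of $e_\rho$ in the vector potential. It collects the intersection numbers with twist $(-1,\ldots,-1)$ at the point $0$. For $t\in H$ set $\widehat t:=t+\sum_jr_jx_je_{\rho_j}$ and
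\begin{align}
P(t,x)&:=\frac{\d\mcF^\ext}{\d t_\rho}(\widehat t\,),\label{eq:P}\\
Z(t,x,z)&:=\sum_{k=0}^{N-2}z^{N-2-k}\,\Coef_{e_\rho}\int_{\oM_{0,N+1}}\psi_0^k\,\Lambda^\ext_{\widehat t}(e_{\rho_1},\ldots,e_{\rho_N}).\notag
\end{align}
For $N=1$ we set $Z:=1$. For $N=2$ the formula reads $Z=\frac{\d^2\mcF^\ext}{\d t_{\rho_1}\d t_{\rho_2}}(\widehat t\,)$. By the formula for $d$, the series $P$ and $Z$ are homogeneous of weights $1$ and $0$. The matrix entries of $C_\gamma(\widehat t\,)$ are homogeneous as well. Since $q_j>0$, all these series are polynomial in $x$ at each order in $t$.

\begin{theorem}\label{theorem:Fermat}
For every Fermat polynomial $W$, the pair $(P,Z)$ is a flat model of $W$.
\end{theorem}

For $N=1$ the weights exclude the monomial $x^{r-1}$, so $P=W_{s(t)}$. This is the main theorem of~\cite{Bur18}. We first compute the operators $\nabla_{x_j}=z\d_j+r_jC_{\rho_j}(\widehat t\,)$ at $t=0$.

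\begin{lemma}\label{lemma:origin}
At $t=0$ we have $\nabla_{x_j}e_\alpha=r_jx_j^{\alpha_j}e_{\alpha'}$, where $\alpha'$ is $\alpha$ with the $j$-th entry replaced by $r_j-1$.
\end{lemma}
\begin{proof}
Consider an integral with the insertion $e_\alpha$ and with $k_l$ insertions $e_{\rho_l}$ for each $l$, where $k_j\ge1$. The moduli space has dimension $\sum k_l-1$. By (E1), the $l$-th factor of the integrand is pulled back from $\oM_{0,k_l+2}$ if $k_l\ge1$, and it equals $\delta_{\alpha_l,\beta_l}$ if $k_l=0$. So the integral vanishes unless $k_l=0$ for all $l\ne j$. In that case (E2) gives $\beta_j=r_j-1$, the dimension count gives $k_j=\alpha_j+1$, and (E3) gives the value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Fermat}]
Put $R(\alpha):=\{j\mid\alpha_j=r_j-1\}$. By (E2), the coefficient of $e_\beta$ in $C_\gamma(\widehat t\,)e_\alpha$ vanishes unless $R(\alpha)\cup R(\gamma)\subset R(\beta)$, and it depends on $x_j$ only if $j\in R(\beta)$. In particular, for $\omega:=r_1\cdots r_Ne_\rho$ and any of the variables $u\in\{t_\alpha,x_j\}$,
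\begin{gather}\label{eq:rank one}
\nabla_u(f\omega)=(z\d_uf+f\d_uP)\,\omega.
\end{gather}
Lemma~\ref{lemma:origin} with $\alpha=\rho$, together with $P(0,0)=0$, gives $P|_{t=0}=W$.

Let $I_j\subset V[x,z][[t]]$ be the submodule spanned by the $e_\alpha$ with $j\in R(\alpha)$, and let
$$
M:=\bigoplus_\alpha\mbC[z,\,x_j:j\in R(\alpha)][[t]]\,e_\alpha.
$$
The vanishing above has three consequences. All the operators $\nabla_u$ preserve each $I_j$. The operators $\nabla_{t_\alpha}$ preserve $M$. Finally, $\nabla_{x_j}M\subset I_j$. The quotient $M/\sum_j(M\cap I_j)$ is $H[z][[t]]$, and the $\nabla_{t_\alpha}$ induce on it the operators of the product of the ordinary $r_j$-spin theories.

Let $v\in M$. The operators $\nabla_{x_j}$ commute, so any one of them can be applied first. Hence $\nabla_{x_1}\cdots\nabla_{x_N}v$ lies in every $I_j$, and
$$
\nabla_{x_1}\cdots\nabla_{x_N}v=\Phi(v)\,\omega\quad\text{for some}\quad\Phi(v)\in\mbC[x,z][[t]].
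$$
If $v\in M\cap I_j$, the same argument shows that $\prod_{k\ne j}\nabla_{x_k}v$ is already a multiple of $\omega$. Then $\Phi(v)$ is exact by~\eqref{eq:rank one}. Thus $v\mapsto[\Phi(v)e^{(P-W)/z}]$ descends to a $\mbC[z][[t]]$-linear map
$$
\widehat S\colon H[z][[t]]\to H[z^{\pm1}][[t]].
$$
Since $\nabla_{t_\alpha}$ commutes with the $\nabla_{x_j}$, equation~\eqref{eq:rank one} gives $z\d_{t_\alpha}\circ\widehat S=\widehat S\circ\nabla_{t_\alpha}$. By Lemma~\ref{lemma:origin}, $\Phi(e_\alpha)|_{t=0}=x^\alpha$, so $\widehat S|_{t=0}=\mathrm{Id}$. Therefore $\widehat S$ is the solution of~\eqref{eq:S}, and $\widehat S(1)=1+t/z+O(z^{-2})$. By~\eqref{eq:iterated}, $\Phi(1)=Z$.
\end{proof}

The proof does not use the mirror theorem. Combined with Lemma~\ref{lemma:criterion}(b), it recovers the equality of the $J$-functions of the two models for Fermat polynomials.

\section{Extended FJRW theory for sums of chains}\label{section:chain}

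Let $W$ be a sum of chains without monomials $x_j^2$, the variables of each chain being numbered consecutively. Write
$$
W=W'(x')+m\,x_N^a,\qquad x'=(x_1,\ldots,x_{N-1}),\qquad m\in\{1,x_{N-1}\}.
$$
The polynomial $W'$ is of the same type, and its objects carry a prime. For $N=1$ we have $W'=0$, $H'=\mbC$ and $J'(t')=e^{t'/z}$.

For $b\ge2$ consider the invertible polynomial
$$
W^{(b)}:=W+x_Nw^b.
$$
Let $\tH$ be the span of those of its standard monomials that do not contain $w$. This space does not depend on $b$: its basis is obtained from that of $H$ by replacing $B_n$ with $U_n$ for the last chain. For $\phi\in H'$ let $\delta(\phi)$ be the class of $\phi\,\d_NW$ in the local algebra of $W^{(b)}$. To treat all $b$ together, introduce a variable $\kappa$ of weight $0$ and the module
$$
\mcB_\kappa:=\mbC[x,z,\kappa]\Big/\Big(\sum_{j<N}\mathrm{Im}\,D_j+\mathrm{Im}(D_N\circ x_N-\kappa z)\Big).
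$$
Denote the class of $f$ in it by $[f]_\kappa$.

\begin{lemma}\label{lemma:lattice}
{\rm(a)} We have $\mcB_\kappa=\tH[z,\kappa]$, and $[f]_{1/b}$ is the class of $f$ in the Brieskorn lattice of~$W^{(b)}$.

{\rm(b)} The map $\delta$ is injective and independent of $b$, and $\tH=H\oplus\delta(H')$. The component of $[f]_0$ in $H[z]$ is $[f]$, and
\begin{gather}\label{eq:Stokes}
[D_Nf]_0=\delta\big[f|_{x_N=0}\big]'.
\end{gather}

{\rm(c)} The restriction of $\mcF_{W^{(b)}}$ to $\tH$ takes values in $\tH$, and its Taylor coefficients are polynomials in $1/b$.
\end{lemma}
\begin{proof}
Consider a chain of length $n$, with $x_0:=1$. We claim that the monomials of $x_{n-1}x_n^{a_n-1}B_{n-1}$ correspond bijectively to non-zero multiples of the monomials of $U_n\setminus B_n$, modulo elements $D_jg$ with $j\le n-2$ and $g$ independent of $x_j$. This is clear for $n=1,2$. For $n\ge3$,
$$
U_n\setminus B_n=x_n^{a_n-1}\{x^\alpha\in U_{n-1}\mid\alpha_{n-1}\ge1\}\ \sqcup\ x_n^{a_n-1}(U_{n-2}\setminus B_{n-2}).
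$$
The first part of $B_{n-1}$ in~\eqref{eq:basis} gives the first of these sets. The second part gives the monomials $x_n^{a_n-1}x_{n-1}^{a_{n-1}}\phi$ with $\phi\in B_{n-3}$. Since
$$
D_{n-2}(x_n^{a_n-1}\phi)=x_n^{a_n-1}\left(x_{n-1}^{a_{n-1}}+a_{n-2}x_{n-3}x_{n-2}^{a_{n-2}-1}\right)\phi,
$$
the claim follows from the claim for $n-2$. We apply it to the last chain of $W$.

We have $\mbC[x]=H+(\d_1W,\ldots,\d_NW)$ and $\mbC[x]=H'+(\d_1W,\ldots,\d_{N-1}W,x_N)$. Hence
$$
\mbC[x]=H+H'\d_NW+(\d_1W,\ldots,\d_{N-1}W,x_N\d_NW).
$$
By the claim and induction on the weight, $\tH$ generates $\mcB_\kappa$ over $\mbC[z,\kappa]$. For $f\in\mbC[x,z]$,
$$
D_N(x_Nf)-\frac zbf=(z\d_N+\d_NW^{(b)})(x_Nf)-\frac1b(z\d_w+\d_wW^{(b)})(wf).
$$
So $\mcB_{1/b}$ maps to the Brieskorn lattice of $W^{(b)}$, where the monomials of $\tH$ are independent over $\mbC[z]$. A relation between them in $\mcB_\kappa$ therefore vanishes at $\kappa=1/b$ for all $b$, and so it is trivial. This proves (a).

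The claim now gives the statements about $\delta$, together with $[\phi\,\d_NW]_\kappa=\delta(\phi)$ for $\phi\in H'$. The natural map from $\mcB_0$ to the Brieskorn lattice of $W$ kills $\phi\,\d_NW=D_N\phi$, so it is the projection to $H[z]$. To obtain~\eqref{eq:Stokes}, write $f=[f|_{x_N=0}]'+\sum_{j<N}D_jh_j+x_Nh$ and apply $D_N$.

For (c), let $\ts$ be a general element of $\tH$. Order by order in $\ts$, we find a unique $\tz\in\tH[z,\kappa][[\ts]]$ with
\begin{gather}\label{eq:Jkappa}
\tJ_\kappa:=[\tz e^{\ts/z}]_\kappa=1+\frac{\widetilde t}z+O(z^{-2}).
\end{gather}
The substitution $\widetilde t=\ts+O(\ts^2)$ is invertible over $\mbC[\kappa]$. By Lemma~\ref{lemma:criterion}(b), $\tJ_{1/b}(\widetilde t\,)$ is the restriction to $\tH$ of the $J$-function of $W^{(b)}$. By the mirror theorem, its coefficient of $z^{-2}$ is $\mcF_{W^{(b)}}|_{\tH}$.
\end{proof}

We define the \emph{extended FJRW potential} of $W$ as the coefficientwise limit
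$$
\mcF_W^\ext:=\lim_{b\to\infty}\mcF_{W^{(b)}}\big|_{\tH}.
$$
Let $p$ be a variable of weight $q_N$.

\begin{theorem}\label{theorem:chain}
There is a unique series $T_W\in H'[p][[t]]$, $t\in H$, such that
$$
\frac{\d}{\d p}\mcF_W^\ext\big(t+p\,\delta(1)\big)=\delta\big(T_W(t,p)\big).
$$
Define $P_W$ recursively by
$$
P_0(t):=t,\qquad P_W(t,x):=P_{W'}\big(T_W(t,x_N),x'\big).
$$
Then $(P_W,1)$ is a flat model of $W$.
\end{theorem}

For $W=x^r$ this gives $T_W=P_W=W_{s(t)}$. So in this case $T_W$ is the series~\eqref{eq:P} of extended $r$-spin numbers.

The proof follows the classes in $\mcB_0$ as the hyperplane $x_N=0$ is moved to $x_N=p$. For $g\in\mbC[x,z^{\pm1}]$ put
$$
\Theta(g):=\left[g(x',x_N+p)\,e^{(W(x',x_N+p)-W(x))/z}\right]_0\in\tH[z^{\pm1}][[p]].
$$
Direct differentiation and~\eqref{eq:Stokes} give
\begin{gather}\label{eq:Theta}
\Theta(D_jg)=0\quad(j<N),\qquad z\d_p\Theta(g)=\Theta(D_Ng)=\delta\left[g(x',p)e^{mp^a/z}\right]'.
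\end{gather}
In particular, the $H$-component of $\Theta(g)$ does not depend on $p$, and so it equals $[g]$.

\begin{lemma}\label{lemma:rigidity}
If a finite sum $\sum_kp^k\Theta(g_k)$ does not depend on $p$, then it is zero.
\end{lemma}
\begin{proof}
The $H$-component of the sum is $\sum p^k[g_k]$. So for $k\ge1$ we can write $g_k=\sum_jD_jh_{kj}$. By~\eqref{eq:Theta}, $p^k\Theta(g_k)=\Theta(D_N(x_N^kh_{kN}))$. The sum thus equals $\Theta(f)$ for a single $f$. After multiplying by a power of $z$, we may assume that $f\in\mbC[x,z]$.

Now~\eqref{eq:Theta} gives $[f(x',p)e^{mp^a/z}]'=0$. Apply Lemma~\ref{lemma:criterion}(a) to the deformation $W(x',p)$ of $W'$, and rename $p$ as $x_N$. We get $f=\sum_{j<N}D_jh_j$ with $h_j\in\mbC[x',z][[x_N]]$. The operators $D_j$ are homogeneous and all the variables have positive weights, so the $h_j$ can be chosen to be polynomials. Hence $\Theta(f)=0$.
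\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:chain}]
We use induction on $N$, the case $N=0$ being trivial. In~\eqref{eq:Jkappa} set $\kappa=0$ and $\widetilde t=t+p\,\delta(1)$, and call the result $\tJ(t,p)$. Its coefficient of $z^{-2}$ is $\mcF_W^\ext(t+p\,\delta(1))$. By homogeneity this coefficient, as well as $\ts$ and $\tz$, is polynomial in $p$ at each order in $t$.

\emph{Step 1: the derivative in $p$.} The $H$-component of $\tJ$ is $[\tz e^{\ts/z}]=1+t/z+O(z^{-2})$. By Lemma~\ref{lemma:criterion}(b) it equals $J(t)$, so it does not depend on $p$. By Lemma~\ref{lemma:criterion}(a), $z\d_p(\tz e^{\ts/z})=\sum_jD_j(g_je^{\ts/z})$ with $g_j\in\mbC[x,z][[t,p]]$. From~\eqref{eq:Stokes},
$$
\delta(1)+z^{-1}\d_p\mcF_W^\ext+O(z^{-2})=z\d_p\tJ=\delta\left[(g_Ne^{\ts/z})|_{x_N=0}\right]'.
$$
This proves that $T_W$ exists, and it is unique because $\delta$ is injective. Lemma~\ref{lemma:criterion}(b) for $W'$ gives
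\begin{gather}\label{eq:derivative}
z\d_p\tJ(t,p)=\delta J'\big(T_W(t,p)\big).
\end{gather}
Since $T_W(0,0)=0$, the series $P_W$ is well defined. It has weight $1$, so it lies in $\mbC[x][[t]]$.

\emph{Step 2: the initial condition.} As part of the induction, we show that $P_W(\ell,x)=W+\ell$ for $\ell=\xi_0+\xi_1x_N$. We have $\Theta(e^{\ell/z})=[e^{h/z}]_0$, where
$$
h=\ell(x_N+p)+m\big((x_N+p)^a-x_N^a\big)\in\tH[\xi_0,\xi_1,p].
$$
At $p=0$ this class is $1+\ell/z+O(z^{-2})$, by the weight argument used for~\eqref{eq:linear}. By~\eqref{eq:Theta} and~\eqref{eq:linear},
$$
z\d_p\Theta(e^{\ell/z})=\delta\big(1+\ell'/z+O(z^{-2})\big),\qquad\ell':=\ell(p)+p^am.
$$
Hence $[e^{h/z}]_0=1+(\ell+p\,\delta(1))/z+O(z^{-2})$. By the uniqueness in~\eqref{eq:Jkappa}, at $t=\ell$ we have $\ts=h$ and $\tz=1$, and then $T_W(\ell,p)=\ell'$. The function $\ell'$ is constant or affine in $x_{N-1}$, so the induction hypothesis gives $P_W(\ell,x)=W'+\ell'|_{p=x_N}=W+\ell$. In particular,
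\begin{gather}\label{eq:initial}
P_W|_{t=0}=W,\qquad\ts|_{t=0}=W(x',x_N+p)-W(x).
\end{gather}

\emph{Step 3: the comparison.} Put $\widehat J:=\Theta(e^{(P_W-W)/z})$. By~\eqref{eq:Theta}, the induction hypothesis and~\eqref{eq:derivative},
$$
z\d_p\widehat J=\delta\left[e^{(P_{W'}(T_W(t,p),x')-W')/z}\right]'=\delta J'\big(T_W(t,p)\big)=z\d_p\tJ.
$$
By~\eqref{eq:initial} and the polynomiality in $p$, each Taylor coefficient in $t$ of $\widehat J-\tJ$ is a finite sum $\sum p^k\Theta(g_k)$. Lemma~\ref{lemma:rigidity} gives $\widehat J=\tJ$. Taking the $H$-components, we obtain $[e^{(P_W-W)/z}]=J(t)$.
\end{proof}

\section{Arbitrary invertible polynomials}\label{section:general}

The restriction of a loop to a coordinate hyperplane has non-isolated critical points, so the previous induction does not apply to it. We use instead a shift of the ordinary FJRW theory.

Let $W$ be any invertible polynomial, with the squares removed as in Section~\ref{section:LG}. Let $\Lambda$ be the FJRW theory of $W^T$, and let $\theta_j$ be the state corresponding to $x_j$. Put $\xi:=\sum_{j=1}^N\xi_j\theta_j$. The variables $\xi_j$ have positive weights $1-q_j$. So the matrices $C_a(\xi+t)$, and hence the series $J_\xi(t)$, are polynomial in $\xi$ at each order in $t$. Write
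$$
J_\xi(t)=\sum_{k,\beta}J_{k,\beta}(t,z)\,\xi_1^{k_1}\cdots\xi_N^{k_N}e_\beta.
$$
Apart from the terms $1+t/z$, the series $J_{k,\beta}$ is the coefficient of $e_\beta$ in
$$
\sum_{n\ge2}\frac1{n!\,k_1!\cdots k_N!}\int_{\oM_{0,n+|k|+1}}\frac{\Lambda(t^{\otimes n},\theta_1^{\otimes k_1},\ldots,\theta_N^{\otimes k_N})}{z(z-\overline\psi_0)},
$$
where $\overline\psi_0$ is pulled back from $\oM_{0,n+1}$.

Define a $\mbC[z]$-linear map $\chi\colon\mbC[x,z]\to H[\xi,z]$ by $\chi(1)=1$, $\chi(x_j)=\theta_j$ and
$$
\chi(x_{j_1}\cdots x_{j_n}):=\int_{\oM_{0,n+1}}\frac{z^{n-1}}{z-\psi_0}\Lambda_\xi(\theta_{j_1},\ldots,\theta_{j_n}),\quad n\ge2.
$$
This map preserves weights, and it is bijective by Lemma~\ref{lemma:chi} below. The polynomials $f_\beta:=\chi^{-1}(e_\beta)$ are thus determined by finitely many FJRW numbers. Put
$$
\Psi(t,x,z):=\sum_{k,\beta}J_{k,\beta}(t,z)\,(-D_1)^{k_1}\cdots(-D_N)^{k_N}f_\beta\in\mbC[x,z^{\pm1}][[t]].
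$$

\begin{theorem}\label{theorem:general}
The series $z\log\Psi$ contains no negative powers of $z$, and
$$
P:=W+(z\log\Psi)|_{z=0},\qquad Z:=\Psi\,e^{(W-P)/z}
$$
is a flat model of $W$.
\end{theorem}

For $f\in\mbC[x,z]$ put $\Gamma(f):=[fe^{\sum\xi_jx_j/z}]$. For any polynomial $A$ we have
\begin{gather}\label{eq:Gamma}
\Gamma(Af)=A(z\d_{\xi_1},\ldots,z\d_{\xi_N})\Gamma(f),\qquad\Gamma(-D_jf)=\xi_j\Gamma(f).
\end{gather}

\begin{lemma}\label{lemma:chi}
We have $\Gamma=S(\xi)\circ\chi$. The map $\chi$ is bijective, and $\chi(-D_jf)=\xi_j\chi(f)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:linear}, Lemma~\ref{lemma:criterion}(b) and the mirror theorem, $\Gamma(1)=J(\xi)$. By~\eqref{eq:iterated}, $\chi(f)=f(\nabla_{\xi_1},\ldots,\nabla_{\xi_N})1$. Both identities now follow from~\eqref{eq:S} and~\eqref{eq:Gamma}. In particular, $\chi(f)|_{\xi=0}=[f]$.

Let $\xi_j$ act on $\mbC[x,z]$ by $-D_j$. Then $\chi$ is a homomorphism of graded $\mbC[\xi,z]$-modules, and it is an isomorphism modulo $\xi$. By the graded Nakayama lemma, $\chi$ is surjective and its source is generated by $\dim H$ elements. The target is free of rank $\dim H$, so $\chi$ is bijective.
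\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:general}]
By Lemma~\ref{lemma:chi}, $\chi(\Psi)=J_\xi(t)$. Hence $\Psi|_{t=0}=1$ and, by~\eqref{eq:shift},
\begin{gather}\label{eq:Fourier}
\Gamma(\Psi)=J(\xi+t).
\end{gather}
Take now the operators $\nabla_{\xi_j}$ at the point $\xi+t$. The $\mbC[z][[t]]$-linear map
$$
\mbC[x,z][[t]]\to H[\xi,z][[t]],\qquad A\mapsto A(\nabla_{\xi_1},\ldots,\nabla_{\xi_N})1,
$$
reduces to $\chi$ at $t=0$, so it is bijective. Let $A_\alpha$ be the preimage of $e_\alpha$. Applying $S(\xi+t)$, we get
$$
z\d_{t_\alpha}J(\xi+t)=A_\alpha(z\d_{\xi_1},\ldots,z\d_{\xi_N})J(\xi+t).
$$
By~\eqref{eq:Gamma} and~\eqref{eq:Fourier} this says that $\Gamma(z\d_{t_\alpha}\Psi)=\Gamma(A_\alpha\Psi)$. As $\Gamma$ is injective, $\d_{t_\alpha}(z\log\Psi)=A_\alpha$. Thus $z\log\Psi$ and $Z$ belong to $\mbC[x,z][[t]]$. Setting $\xi=0$ in~\eqref{eq:Fourier} gives $[Ze^{(P-W)/z}]=[\Psi]=J(t)$.
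\end{proof}

\begin{remark}
Since $[f]=\chi(f)|_{\xi=0}$, iterating~\eqref{eq:recursion} writes the functions $s_\alpha(t)$ themselves as sums, over rooted trees, of products of FJRW numbers. Theorem~\ref{theorem:obstruction} below shows that in general these sums do not collapse to integrals of the kind appearing in~\eqref{eq:P}.
\end{remark}

\section{The functions $s_\alpha(t)$ and the simple singularities}\label{section:simple}

\subsection{The conjecture for $E_6$ and $E_8$}

Let $W=x_1^r+x_2^3$ with $r=4$ or $r=5$, and let $P$ be the series~\eqref{eq:P}. Because of the signs $(-1)^d$, the polynomial in the conjecture of~\cite[Section~5.4]{Bur18} is obtained from $P$ by the rescaling $t_{k,l}\mapsto e^{\pi i(k/r+l/3)}t_{k,l}$. The conjecture says that its coefficients of $x_1^kx_2^l$, $k\le r-2$, $l\le1$, are the parameters $s_{k,l}$ as functions of flat coordinates.

For a simple singularity, flat coordinates vanishing at the origin are unique up to a linear change. By Theorem~\ref{theorem:Fermat}, the part of $P$ that is linear in $t$ equals $t$ modulo $(x_1^{r-1},x_2^2)$, and this fixes the linear change. So, for any normalization of the mirror map, the conjecture implies
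\begin{gather}\label{eq:conjecture}
s_{k,l}(t)=\Coef_{x_1^kx_2^l}P,\qquad k\le r-2,\quad l\le1.
\end{gather}

\begin{theorem}\label{theorem:conjecture}
{\rm(a)} For both $E_6$ and $E_8$, formula~\eqref{eq:conjecture} is false for $s_{0,0}$.

{\rm(b)} Substitute $x_2\mapsto x_2-\frac13\Coef_{x_2^2}P$ in $P$, where the coefficient is a polynomial in $t$ and $x_1$. Then translate $x_1$ so as to remove the monomial $x_1^{r-1}$. The result is $W_{s(t)}$. For $E_6$ this reads
$$
W_{s(t)}(x_1,x_2)=P\Big(t,x_1,x_2-\frac{t_{2,1}^2}{24}\Big).
$$
\end{theorem}

We need some third derivatives of $s_{0,0}$. Put $\epsilon(k,l):=1$ if $kl=0$ and neither $k$ nor $l$ equals~$1$, and $\epsilon(k,l):=0$ otherwise.

\begin{lemma}\label{lemma:third}
Let $W=x_1^{r_1}+x_2^{r_2}$. Suppose that $0\le\alpha_i\le r_1-2$ and $0\le\beta_i\le r_2-2$ for $i=1,2,3$, with $\sum\alpha_i=r_1$ and $\sum\beta_i=r_2$. Then
\begin{gather}\label{eq:third}
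\frac{\d^3s_{0,0}}{\d t_{\alpha_1,\beta_1}\d t_{\alpha_2,\beta_2}\d t_{\alpha_3,\beta_3}}(0)=\frac1{r_1r_2}\Big(-1+\sum_{i=1}^3\epsilon(\alpha_i,\beta_i)\Big).
\end{gather}
\end{lemma}
\begin{proof}
Put $\phi_i=x_1^{\alpha_i}x_2^{\beta_i}$, and denote the corresponding derivatives of $\sigma$ at $t=0$ by subscripts. For $\{i,j,k\}=\{1,2,3\}$, equation~\eqref{eq:recursion} gives
$$
\sigma_{jk}=-\left(z^{-1}[\phi_j\phi_k]\right)_+,\qquad\sigma_{123}=-\left(z^{-2}[\phi_1\phi_2\phi_3]\right)_+-\sum_{i=1}^3\left(z^{-1}[\phi_i\sigma_{jk}]\right)_+.
$$
The class of a monomial is computed in each variable separately, with $[x^{r-1}]=0$ and $[x^r]=-z/r$. So $[\phi_1\phi_2\phi_3]=z^2/(r_1r_2)$. Next, $\phi_j\phi_k=x_1^{r_1-\alpha_i}x_2^{r_2-\beta_i}$. If $\epsilon(\alpha_i,\beta_i)=0$, its class is zero or independent of $z$, and $\sigma_{jk}=0$. Otherwise the class is divisible by $z$, and $[\phi_i\sigma_{jk}]=-z/(r_1r_2)$.
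\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:conjecture}]
(a) We apply $\d^3/\d t_{0,1}\d t_{2,1}\d t_{r-2,1}$ at $t=0$. For $s_{0,0}$, Lemma~\ref{lemma:third} gives $-\frac1{3r}$. For $P(t,0)$ we get
$$
\int_{\oM_{0,5}}c_r^{r-1}(r-1,0,2,r-2)\,c_3^2(2,1,1,1).
$$
The first class lies in $H^2$ and is pulled back under the map that forgets the point $2$. It is therefore a multiple of the sum of the two boundary divisors $\{0,3\,|\,1,2,4\}$ and $\{0,2,3\,|\,1,4\}$. On these divisors the second class has a factor $c_3^\gamma(2,1,1)$ and $c_3^\gamma(2,1)$, respectively. Integrality of the degree forces $\gamma=1$ in the first case and $\gamma=0$ in the second. Both factors vanish by (E2), so the integral is~$0$.

(b) All the variables $t_{k,l}$ have positive weights. Hence $Z=1$, and $P-W$ contains only monomials in $x$ of weight less than $1$. Those outside the standard basis are $x_2^2$, $x_1x_2^2$ and $x_1^{r-1}$. The two substitutions are homogeneous, remove these monomials and preserve $dx$. As in the proof of Lemma~\ref{lemma:criterion}, they preserve the class $[e^{(P-W)/z}]$. By Theorem~\ref{theorem:Fermat} and Lemma~\ref{lemma:criterion}(b), the result is $W_{s(t)}$.

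For $r=4$ the three coefficients have weights $\frac13$, $\frac1{12}$ and $\frac14$. The only variable $t_{k,l}$ of weight at most $\frac13$ is $t_{2,1}$, of weight $\frac16$. Thus $P=W_{s(t)}(x_1,x_2+c\,t_{2,1}^2)$ for a constant $c$. The computation in (a) gives $-\frac1{12}+2c=0$.
\end{proof}

\subsection{An obstruction to product formulas}

One might try to save~\eqref{eq:conjecture} by modifying the extended classes. The next theorem shows that no modification preserving their degrees works for all Fermat polynomials.

\begin{theorem}\label{theorem:obstruction}
Let $W=x_1^6+x_2^6$. There are no classes $c(\alpha),c'(\beta)\in H^2(\oM_{0,5},\mbC)$, indexed by the triples of Lemma~\ref{lemma:third}, such that the derivative~\eqref{eq:third} equals $\int_{\oM_{0,5}}c(\alpha)c'(\beta)$ for all $\alpha$ and $\beta$.
\end{theorem}
\begin{proof}
Attach to a triple $\alpha$ the vector $u(\alpha)\in\mbC^7$ whose entries are $1$ and, for $i=1,2,3$, the indicators of the conditions $\alpha_i=0$ and $\alpha_i\ge2$. The right-hand side of~\eqref{eq:third} is $\frac1{36}u(\alpha)^TGu(\beta)$, where
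$$
G=(-1)\oplus\begin{pmatrix}1&1\\1&0\end{pmatrix}^{\oplus3}
$$
is invertible. The triples $(2,2,2)$, $(1,2,3)$, $(2,1,3)$, $(2,3,1)$, $(0,3,3)$, $(3,0,3)$, $(3,3,0)$ give a basis of $\mbC^7$. So the matrix of the derivatives has rank $7$, whereas $\dim H^2(\oM_{0,5},\mbC)=5$.
\end{proof}

\subsection{Answer to Question~\ref{question} for the simple singularities}

For the simple singularities the series of Theorem~\ref{theorem:chain} needs at most a translation. Type $A$ was discussed above. We write the other types as
$$
D_n\colon\ x_1^{n-1}+x_1x_2^2\ \ (n\ge4),\qquad E_6\colon\ x_1^3+x_2^4,\qquad E_7\colon\ x_1^3+x_1x_2^3,\qquad E_8\colon\ x_1^3+x_2^5.
$$

\begin{corollary}\label{corollary:ADE}
Put $c=0$ for $D_n$ and $E_6$, $c=-\frac13\Coef_{x_1x_2^2}P_W$ for $E_7$, and $c=-\frac15\Coef_{x_2^4}P_W$ for $E_8$. Then $P_W(t,x_1,x_2+c)-W$ is a linear combination of monomials that form a basis of the local algebra. Its coefficients are the parameters of the corresponding miniversal deformation, as functions of the flat coordinates. For $E_6$ and $E_8$ they are the functions $s_\alpha(t)$.
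\end{corollary}
\begin{proof}
All the $t_\alpha$ have positive weights, and $P_{W'}$ is the standard deformation of $x_1^{a_1}$. So $P_W-W$ contains only monomials of weight less than $1$ and of degree at most $a_1-2$ in $x_1$.

For $E_6$ and $E_8$ these are the standard monomials together with $x_2^3$ and $x_2^4$, respectively. For $E_6$ the coefficient of $x_2^3$ vanishes, because no monomial in $t$ has weight $\frac14$. For $E_8$ the translation removes $x_2^4$. For $E_7$ the translation removes $x_1x_2^2$ and leaves the basis $1,x_2,\ldots,x_2^4,x_1,x_1x_2$.

For $D_n$ the construction of $P_W$ from $\mcB_0$ is equivariant under $x_2\mapsto-x_2$. Among the flat coordinates, this involution changes the sign only of $t_{0,1}$, which has weight $1-q_2$. The coefficient of $x_1^ix_2$ is therefore divisible by $t_{0,1}$, and for $i\ge1$ it vanishes by weight. This leaves the basis $1,x_1,\ldots,x_1^{n-3},x_2,x_2^2$.

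A translation takes a flat model to a flat model, so the remaining statements follow from Theorem~\ref{theorem:chain} and Lemma~\ref{lemma:criterion}(b).
\end{proof}

\begin{thebibliography}{HLSW15}

\bibitem[ACW17]{ACW17} D.~Abramovich, C.~Cadman, J.~Wise, \emph{Relative and orbifold Gromov--Witten invariants}, Algebraic Geometry 4 (2017).

\bibitem[BB19]{BB19} A.~Basalaev, A.~Buryak, \emph{Open Saito theory for $A$ and $D$ singularities}, arXiv:1909.00598.

\bibitem[Bur18]{Bur18} A.~Buryak, \emph{Extended $r$-spin theory and the mirror symmetry for the $A_{r-1}$-singularity}, arXiv:1802.07075.

\bibitem[BCT17]{BCT17} A.~Buryak, E.~Clader, R.~J.~Tessler, \emph{Closed extended $r$-spin theory and the Gelfand--Dickey wave function}, arXiv:1710.04829.

\bibitem[BR18]{BR18} A.~Buryak, P.~Rossi, \emph{Extended $r$-spin theory in all genera and the discrete KdV hierarchy}, arXiv:1806.09825.

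\bibitem[FJR13]{FJR13} H.~Fan, T.~Jarvis, Y.~Ruan, \emph{The Witten equation, mirror symmetry, and quantum singularity theory}, Annals of Mathematics 178 (2013).

\bibitem[Giv16]{Giv16} A.~Givental, \emph{Explicit reconstruction in quantum cohomology and K-theory}, Annales de la Facult\'e des Sciences de Toulouse 25 (2016).

\bibitem[GKT22a]{GKT22a} M.~Gross, T.~L.~Kelly, R.~J.~Tessler, \emph{Mirror symmetry for open $r$-spin invariants}, arXiv:2203.02423.

\bibitem[GKT22b]{GKT22b} M.~Gross, T.~L.~Kelly, R.~J.~Tessler, \emph{Open FJRW theory and mirror symmetry}, arXiv:2203.02435.

\bibitem[GKT26]{GKT26} M.~Gross, T.~L.~Kelly, R.~J.~Tessler, \emph{Open enumerative geometries for Landau--Ginzburg models}, arXiv:2602.12707.

\bibitem[HLSW15]{HLSW15} W.~He, S.~Li, Y.~Shen, R.~Webb, \emph{Landau--Ginzburg mirror symmetry conjecture}, arXiv:1503.01757.

\bibitem[HPSV20]{HPSV20} W.~He, A.~Polishchuk, Y.~Shen, A.~Vaintrob, \emph{A Landau--Ginzburg mirror theorem via matrix factorizations}, arXiv:2001.00536.

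\bibitem[Her02]{Her02} C.~Hertling, \emph{Frobenius manifolds and moduli spaces for singularities}, Cambridge University Press, 2002.

\bibitem[Iri25]{Iri25} H.~Iritani, \emph{Fourier analysis of equivariant quantum cohomology}, arXiv:2501.18849.

\bibitem[JKV01]{JKV01} T.~J.~Jarvis, T.~Kimura, A.~Vaintrob, \emph{Gravitational descendants and the moduli space of higher spin curves}, Contemporary Mathematics 276 (2001).

\bibitem[KS92]{KS92} M.~Kreuzer, H.~Skarke, \emph{On the classification of quasihomogeneous functions}, Communications in Mathematical Physics 150 (1992).

\bibitem[LLS13]{LLS13} C.~Li, S.~Li, K.~Saito, \emph{Primitive forms via polyvector fields}, arXiv:1311.1659.

\bibitem[PV16]{PV16} A.~Polishchuk, A.~Vaintrob, \emph{Matrix factorizations and cohomological field theories}, Journal f\"ur die reine und angewandte Mathematik 714 (2016).

\end{thebibliography}

\end{document}
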